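\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ou}{\overline{u}}
\newcommand{\oE}{\overline{E}}
\newcommand{\oP}{\overline{\Pi}}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of supercritical norm inflation]{A short proof of norm inflation for 3D Navier-Stokes equations in supercritical spaces}
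\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Luo's theorem that the 3D Navier-Stokes equations exhibit norm inflation from $C_c^\infty$ data in supercritical Besov spaces $\dot B^s_{p,q}(\RR^3)$, $s\neq0$. One explicit flow, a long straight vortex column, serves for both signs of $s$. It is compared with an exact solution by a single $H^3$ energy estimate, and the growth is detected by a single test function. The argument covers every $s\ne0$ below the critical line $s=-1+\frac3p$, and it also gives arbitrarily large growth of the vorticity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the Cauchy problem for the incompressible Navier-Stokes equations
\begin{equation}\label{eq:NS}
\begin{cases}
\p_t u-\Delta u+u\cdot\nabla u+\nabla\Pi=0\\
\D u=0\\
u|_{t=0}=u_0
\end{cases}
\qquad (t,x)\in[0,T]\times\RR^3,
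\end{equation}
with velocity $u$ and pressure $\Pi$. The symmetry $u\mapsto\lambda u(\lambda^2t,\lambda x)$ multiplies the $\dot B^s_{p,q}$ norm of the data by $\lambda^{1+s-3/p}$. The space is called supercritical when this exponent is negative, so that concentrated data can have a small norm and a large Reynolds number at once.

Luo \cite{Luo25} proved that \eqref{eq:NS} has norm inflation in $\dot B^s_{p,q}$ whenever $s\neq0$ and $-3<s-\frac3p<-1$. Our purpose is to give a much shorter proof of this result. The lower bound on $s-\frac3p$ plays no role in it.

\begin{theorem}\label{thm:Besov}
Let $1\le p\le\infty$, $s\neq0$ and $s-\frac3p<-1$. Given $\ep>0$, one can find $0<t^*\le\ep$ and a solution $u$ of \eqref{eq:NS} on $[0,t^*]$ with the following properties.
\begin{enumerate}
\item $u\in C^\infty([0,t^*];H^k(\RR^3))$ for every $k$. In particular $u\in C^\infty([0,t^*]\times\RR^3)$.
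\item $u_0\in C_c^\infty(\RR^3)$ and $|u_0|_{\dot B^s_{p,1}}\le\ep$.
\item $|u(t^*)|_{\dot B^s_{p,\infty}}\ge\ep^{-1}$.
\end{enumerate}
Hence \eqref{eq:NS} is strongly ill-posed in $\dot B^s_{p,q}(\RR^3)$ for every $1\le q\le\infty$.
\end{theorem}

\begin{remark}
\hfill
\begin{itemize}
\item The norm in (3) is finite when $s-\frac3p>-4$, which includes the whole range of \cite{Luo25}; see Remark \ref{rem:finite}. For smaller $s$ we allow the value $+\infty$.
\item The hypothesis $s\ne0$ cannot simply be dropped. For $s=0$ and $p=2$ the conclusion contradicts the energy inequality.
\end{itemize}
\end{remark}

\subsection{Application to small-scale formation}

The same flow gives the second theorem of \cite{Luo25} in a few more lines.

\begin{theorem}\label{thm:growth}
Let $M,\ep>0$, $1\le p\le\infty$ and $s-\frac3p<-1$. There is a nonzero smooth solution of \eqref{eq:NS} on some interval $[0,t^*]$ such that $u_0\in C_c^\infty(\RR^3)$, $|u_0|_{\dot B^s_{p,1}}\le\ep$ and
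\[
|\nabla\times u(t^*)|_{L^\infty}\ge M\,|\nabla\times u_0|_{L^\infty}.
\]
\end{theorem}

\subsection{Background and literature}

We keep to the work that bears directly on the proof. A broader account is in \cite{Luo25}.

\textbf{Critical spaces.} Small data give global solutions in $\dot H^{1/2}$ \cite{FK} and in $BMO^{-1}$ \cite{KT}. In the larger critical space $\dot B^{-1}_{\infty,\infty}$, norm inflation was found by Bourgain and Pavlovi\'c \cite{BP}.

\textbf{Supercritical spaces.} The closest works are Luo's papers \cite{Luo24}, on $H^s$ with $0<s<\frac12$, and \cite{Luo25}. There a thin vortex ring transports its own swirl, mixing it when $s>0$ and un-mixing it when $s<0$. This scheme has since been adapted to hypodissipative equations \cite{TX} and to the Boussinesq system \cite{CX1}. By a different mechanism, Chen and Xie \cite{CX2} obtained norm inflation in $L^p$, $2<p<3$, a case that we do not treat.

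\textbf{Ideas that we borrow.} The growth mechanism below is Luo's: a steady radial vortex mixes or un-mixes the third component of the velocity, and a thin geometry makes the remaining terms small. Flows with such a passive component go back to DiPerna and Majda \cite{DM}. Approximating a flow that varies slowly in one direction by planar flows is the idea of Chemin and Gallagher \cite{CG}. Working at unit scale with small viscosity, and rescaling at the end, is the analogue of the small dispersion argument of Christ, Colliander and Tao \cite{CCT}. It was used for \eqref{eq:NS} in \cite{CX2}, and by Feng, Wang and Wu \cite{FWW} to carry Luo's Euler theorem over to an anisotropic viscous model. Finally, the use of negative norms to measure mixing is standard; see for instance \cite{IKX}.

\subsection{Outline of construction}

Our contribution is a choice of flow, and a way of measuring it, for which nearly all the estimates of \cite{Luo25} become unnecessary. None of the lemmas of \cite{Luo24,Luo25} is used.

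\textbf{Step (a): A straight column.} We take a planar vortex $V$ and a scalar $\theta$ transported by it, and cut off the flow $(V,\theta)$ at height $\delta^{-1}$. We give the fluid viscosity $\delta$. The error in the equation then has size $\delta$ on a set of volume $\delta^{-1}$, so it is $O(\delta^{1/2})$ in $H^3$. No curvilinear frame is involved.

\textbf{Step (b): One estimate for both signs of $s$.} We take $\theta$ to be a single high angular mode. At every time it is then a high power of $\bar\p$ applied to a compactly supported function, and Bernstein's inequality bounds its $\dot B^\sigma_{r,1}$ norm by $(1+|t|)^\sigma$ for positive and negative $\sigma$ alike. Since the $L^2$ norm is conserved, duality turns this upper bound into the matching lower bound. We run the flow on $[0,N]$ if $s>0$, and on $[-N,0]$ if $s<0$. This replaces the separate arguments for the two signs in \cite{Luo25}.

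\textbf{Step (c): Stability in $H^3$ only.} The lower bound of Step (b) holds for every field within $L^2$ distance $1$ of the column. So the difference from the exact solution is never estimated in a Besov space, and the usual $H^3$ energy inequality suffices. This replaces the induction on derivatives, the Kato-Ponce bounds and the Duhamel estimates in \cite{Luo25}. Supercriticality is used only in the final rescaling.

\subsection*{Organization of the paper}
Section \ref{sec:pre} lists the textbook facts that we need. Sections \ref{sec:approx}, \ref{sec:growth} and \ref{sec:stability} carry out Steps (a), (b) and (c). Both theorems are deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
The norm of a space $X$ is written $|\cdot|_X$, the conjugate exponent of $p$ is $p'$, and $\jb{t}=1+|t|$. We write $x=(y,z)\in\RR^2\times\RR$ and $y=(\rho\cos\varphi,\rho\sin\varphi)$. In the plane, $y^\perp=(-y_2,y_1)$, $\nabla^\perp=(-\p_2,\p_1)$ and $\bar\p=\frac12(\p_1+i\p_2)$.

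Constants implicit in $\lesssim$ depend only on exponents, orders of differentiation and fixed profiles. They never depend on time or on the parameters $A,N,\delta,\lambda$ below.

\subsection{Besov spaces}
Let $(\Delta_j)_{j\in\ZZ}$ be the usual homogeneous Littlewood-Paley projections on $\RR^3$, and let $|f|_{\dot B^s_{p,q}}$ be the $\ell^q(\ZZ)$ norm of $2^{js}|\Delta_jf|_{L^p}$. Bernstein's inequalities \cite[Lemma 2.1]{BCD} give, for $1\le r\le\infty$ and $|\alpha|=m$,
\begin{equation}\label{eq:bernstein}
|\Delta_j\p^\alpha f|_{L^r}\lesssim2^{jm}|f|_{L^r},\qquad
|\Delta_jf|_{L^r}\lesssim2^{-jm}|\nabla^mf|_{L^r}.
\end{equation}
For $f,\Phi\in L^2$ we have $\int f\Phi=\sum_{|j-j'|\le1}\int\Delta_jf\,\Delta_{j'}\Phi$, so H\"older's inequality yields
\begin{equation}\label{eq:duality}
\Big|\int_{\RR^3}f\Phi\,dx\Big|\lesssim|f|_{\dot B^s_{p,\infty}}|\Phi|_{\dot B^{-s}_{p',1}}.
\end{equation}
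If $\lambda\in2^\ZZ$, a shift of the index $j$ shows that
\begin{equation}\label{eq:dilation}
|f(\lambda\,\cdot)|_{\dot B^s_{p,q}}=\lambda^{s-\frac3p}|f|_{\dot B^s_{p,q}}.
\end{equation}

\subsection{Local theory}
Until the last section we work with viscosity $\delta\in(0,1]$:
\begin{equation}\label{eq:NSdelta}
\p_tv-\delta\Delta v+v\cdot\nabla v+\nabla\Pi=0,\qquad\D v=0.
\end{equation}
The only result on fluids that we quote is the classical local existence theorem.

\begin{proposition}[{\cite[Chapter 3]{MB}}]\label{prop:local}
A divergence-free datum in $C_c^\infty(\RR^3)$, prescribed at time $t_0$, generates a unique maximal solution of \eqref{eq:NSdelta} with $v,\nabla\Pi\in C^\infty([t_0,T);H^k)$ for every $k$. If $T<\infty$, then $|v(t)|_{H^3}$ is unbounded on $[t_0,T)$.
\end{proposition}

\section{The approximate solution}\label{sec:approx}

Fix an integer $m>|s|$ and put $n=m+1$. In this section we define a vector field $\ou$ on $\RR\times\RR^3$, depending on an amplitude $A\ge1$ and on $\delta\in(0,1]$, and prove the following.

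\begin{proposition}\label{prop:approx}
The field $\ou$ given by \eqref{eq:def_u} is smooth, divergence-free and compactly supported in $x$. There is a smooth pressure $\oP$, also compactly supported, such that
\begin{equation}\label{eq:def_E}
\oE:=\p_t\ou-\delta\Delta\ou+\ou\cdot\nabla\ou+\nabla\oP
\end{equation}
is small in the following sense. For every compact interval $I$ there is $C_{A,I}$, independent of $\delta$, with
\begin{equation}\label{eq:approx}
|\ou(t)|_{W^{4,\infty}}\le C_{A,I},\qquad|\oE(t)|_{H^3}\le C_{A,I}\,\delta^{1/2}\qquad(t\in I).
\end{equation}
\end{proposition}

\subsection{The planar flow}
Let $\Psi\in C_c^\infty(\{|y|<2\})$ be radial and equal to $c\rho^{2m+4}$ for $\rho\le1$. Since $\Delta\rho^k=k^2\rho^{k-2}$, we can choose $c$ so that $\Delta^m\Psi=\rho^4/4$ for $\rho\le1$. Then
\begin{equation}\label{eq:def_V}
V:=\nabla^\perp\Delta^m\Psi=\Omega(\rho)\,y^\perp,\qquad\text{with }\Omega(\rho)=\rho^2\text{ for }\rho\le1.
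\end{equation}
As $V\cdot\nabla V=-\Omega^2y$, the smooth compactly supported function $P(y)=-\int_{|y|}^\infty\Omega(\rho)^2\rho\,d\rho$ satisfies
\begin{equation}\label{eq:steady}
V\cdot\nabla V+\nabla P=0,\qquad\D V=0.
\end{equation}

Next take a real nonzero $g\in C_c^\infty((0,1))$ and set
\begin{equation}\label{eq:def_theta}
\theta(t,y)=g(\rho^2)\,\rho^n\cos\big(n(\varphi-t\rho^2)\big),\qquad t\in\RR.
\end{equation}
On the support of $\theta$ we have $V\cdot\nabla=\rho^2\p_\varphi$, so
\begin{equation}\label{eq:transport}
\p_t\theta+V\cdot\nabla\theta=0.
\end{equation}
The norm $|\theta(t)|_{L^2(\RR^2)}$ does not depend on $t$, and we normalize $g$ so that it equals $2$.

The next lemma is the reason for choosing the $n$-th angular mode.

\begin{lemma}\label{lem:potential}
There is a smooth function $H:\RR\times\RR^2\to\mathbb C$, vanishing for $|y|\ge1$, such that
\begin{equation}\label{eq:potential}
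\theta=\re\bar\p^{\,n}H,\qquad|\nabla_y^kH(t,y)|\lesssim\jb{t}^{k-n}\quad\text{for each }k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $h(t,\cdot)$ be the $n$-fold antiderivative of $\tau\mapsto g(\tau)e^{-int\tau}$ that vanishes for $\tau\ge1$, and put $H(t,y)=h(t,|y|^2)$. With $\zeta=y_1+iy_2$ we have $\bar\p\zeta=0$ and $\bar\p|\zeta|^2=\zeta$. Hence
\[
\bar\p^{\,n}H=\zeta^n(\p_\tau^nh)(t,\rho^2)=g(\rho^2)\rho^ne^{in(\varphi-t\rho^2)},
\]
whose real part is $\theta$. By Taylor's formula, $h(t,\tau)=e^{-int\tau}a(t,\tau)$, where
\[
a(t,\tau)=\frac{(-1)^n}{(n-1)!}\int_0^\infty\xi^{n-1}g(\tau+\xi)\,e^{-int\xi}\,d\xi.
\]
For $|t|\ge1$, integrate by parts $n$ times in $\xi$. Because of the factor $\xi^{n-1}$, only the last integration produces a boundary term, so $|a|\lesssim|t|^{-n}$ for $0\le\tau\le1$. For $|t|\le1$ the integral is bounded. The same applies with $g^{(k)}$ in place of $g$, and thus $|\p_\tau^ka|\lesssim\jb{t}^{-n}$ for $0\le\tau\le1$. Each derivative falling on $e^{-int|y|^2}$ costs at most a factor $C\jb{t}$, which gives \eqref{eq:potential}.
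\end{proof}

In particular, $\theta$ is the divergence of a field supported in the unit disc:
\begin{equation}\label{eq:def_F}
\theta=\D F,\qquad F:=\tfrac12\big(\re\bar\p^{\,m}H,\,-\im\bar\p^{\,m}H\big).
\end{equation}

\subsection{Definition of \texorpdfstring{$\ou$}{u}}
Fix $\chi,\eta\in C_c^\infty(\RR)$ such that $\chi=1$ near $0$, $|\chi|_{L^2}=1$, and $\eta=1$ on the support of $\chi$. Writing the two horizontal components first, we define
\begin{equation}\label{eq:def_u}
\ou(t,y,z)=\Big(\eta(\delta z)V(y)-\delta A\chi'(\delta z)F(t,y),\ \ A\chi(\delta z)\theta(t,y)\Big)
\end{equation}
and $\oP=\eta(\delta z)^2P(y)$.

\subsection{Proof of Proposition \ref{prop:approx}}
By \eqref{eq:def_F} and $\D V=0$, the field $\ou$ is divergence-free. The first bound in \eqref{eq:approx} is clear since $\delta\le1$.

Put $Z=\delta z$, so that $\p_z=\delta\p_Z$. In the variables $(t,y,Z)$, the error $\oE$ is a polynomial in $\delta$. Its coefficients are smooth functions, independent of $\delta$, supported in a fixed compact set of $(y,Z)$. Its constant term is
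\[
\Big(\eta^2\,(V\cdot\nabla V+\nabla P),\ \ A\chi\,(\p_t\theta+\eta V\cdot\nabla\theta)\Big),
\]
which is zero by \eqref{eq:steady}, \eqref{eq:transport} and $\chi\eta=\chi$. So for $t\in I$, the field $\oE$ and its $x$-derivatives up to order $3$ are bounded by $C_{A,I}\delta$. They are supported in a subset of $\RR^3$ of volume $O(\delta^{-1})$, and the second bound follows. \qed

\section{Growth of the approximate solution}\label{sec:growth}

We now measure $\ou$ in Besov spaces. The lower bound is stated for all fields near $\ou$, so that it will apply directly to the exact solution.

\begin{proposition}\label{prop:growth}
Let $t\in\RR$, $A\ge1$ and $0<\delta\le1$.
\begin{enumerate}
\item \textbf{Upper bound:} $|\ou(t)|_{\dot B^s_{p,1}}\lesssim(1+A\jb{t}^s)\,\delta^{-1/p}$.
\item \textbf{Lower bound:} every vector field $v$ with $|v-\ou(t)|_{L^2}\le1$ satisfies
\[
|v|_{\dot B^s_{p,\infty}}\gtrsim A\jb{t}^s\,\delta^{-1/p}.
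\]
\end{enumerate}
\end{proposition}

Both parts come from one lemma.

\begin{lemma}\label{lem:column}
Let $|\sigma|<m$, $1\le r\le\infty$ and $\Lambda\ge1$, and fix $\psi\in C_c^\infty(\RR)$. Let $f=\sum_{|\alpha|=m}\p_y^\alpha f_\alpha$, where the $f_\alpha$ are smooth functions on $\RR^2$, supported in $\{|y|\le2\}$, with $|\nabla^kf_\alpha|\lesssim\Lambda^{k-m}$ for $0\le k\le2m$. Then $\Phi(y,z)=\psi(\delta z)f(y)$ satisfies
\[
|\Phi|_{\dot B^\sigma_{r,1}(\RR^3)}\lesssim\Lambda^\sigma\delta^{-1/r}.
\]
\end{lemma}

\begin{proof}
We have $\Phi=\sum_\alpha\p_y^\alpha\big(\psi(\delta z)f_\alpha\big)$ with $|\psi(\delta z)f_\alpha|_{L^r}\lesssim\Lambda^{-m}\delta^{-1/r}$. Also $|\nabla^m\Phi|_{L^r}\lesssim\Lambda^m\delta^{-1/r}$, because $\delta\le1\le\Lambda$. The two inequalities \eqref{eq:bernstein} therefore give
\[
|\Delta_j\Phi|_{L^r}\lesssim\delta^{-1/r}\min\big\{(2^j/\Lambda)^m,\ (\Lambda/2^j)^m\big\}.
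\]
Multiply by $2^{j\sigma}$ and sum the two geometric series.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
By \eqref{eq:def_V}, Lemma \ref{lem:column} applies to the components of $V$ with $\Lambda=1$. By \eqref{eq:potential} and \eqref{eq:def_F}, it applies to $\theta(t)$ and to the components of $F(t)$ with $\Lambda=\jb{t}$. Indeed, the $f_\alpha$ are fixed linear combinations of the real and imaginary parts of $\nabla H$ in the case of $\theta$, and of $H$ in the case of $F$, and $n=m+1$. Taking $(\sigma,r)=(s,p)$ in each of the three terms of \eqref{eq:def_u} proves (1).

For (2), we test the third component of $v$ against $\Phi=\chi(\delta z)\theta(t,y)$. Since $\ou_3(t)=A\Phi$ and $|\Phi|_{L^2}=2\delta^{-1/2}$,
\[
\int_{\RR^3}v_3\Phi\,dx\ \ge\ A|\Phi|_{L^2}^2-|\Phi|_{L^2}\ =\ 4A\delta^{-1}-2\delta^{-1/2}\ \ge\ 2A\delta^{-1}.
\]
On the other hand, \eqref{eq:duality} and Lemma \ref{lem:column} with $(\sigma,r)=(-s,p')$ give
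\[
\int_{\RR^3}v_3\Phi\,dx\lesssim|v|_{\dot B^s_{p,\infty}}\jb{t}^{-s}\delta^{-1/p'}.
\]
Comparing the two inequalities proves (2).
\end{proof}

\section{Stability of approximation}\label{sec:stability}

Although $|\ou|_{L^2}$ diverges as $\delta\to0$, the energy estimate for the difference involves $\ou$ only through its $W^{4,\infty}$ norm, which stays bounded.

\begin{proposition}\label{prop:stability}
Fix $A\ge1$ and $I=[t_0,t_1]$. For all sufficiently small $\delta$, the solution $v$ of \eqref{eq:NSdelta} with $v(t_0)=\ou(t_0)$ is smooth on $I$, and
\[
|v(t)-\ou(t)|_{H^3}\le1\qquad(t\in I).
\]
\end{proposition}

\begin{proof}
On the interval of existence $[t_0,T)$ given by Proposition \ref{prop:local}, the difference $w=v-\ou$ is divergence-free and solves
\[
\p_tw-\delta\Delta w+(\ou+w)\cdot\nabla w+w\cdot\nabla\ou+\nabla(\Pi-\oP)=-\oE,\qquad w(t_0)=0.
\]
Apply $\p^\alpha$, $|\alpha|\le3$, and take the $L^2$ product with $\p^\alpha w$. The pressure and the term $(\ou+w)\cdot\nabla\p^\alpha w$ contribute nothing, and the viscous term has a good sign. The other terms containing $\ou$ are bounded in $L^2$ by $C|\ou|_{W^{4,\infty}}|w|_{H^3}$. The remaining quadratic terms are products of $\nabla^aw$ and $\nabla^bw$ with $a,b\ge1$ and $a+b\le4$. They are bounded in $L^2$ by $C|w|_{H^3}^2$, by the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$. Thus $Y=\sum_{|\alpha|\le3}|\p^\alpha w|_{L^2}^2=|w|_{H^3}^2$ satisfies
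\[
Y'\lesssim|\ou|_{W^{4,\infty}}Y+Y^{3/2}+|\oE|_{H^3}Y^{1/2}.
\]
By \eqref{eq:approx}, as long as $t\in I$ and $Y\le1$ we have $Y'\le K(Y+\delta)$, where $K$ depends on $A$ and $I$ but not on $\delta$. Gronwall's inequality then gives $Y\le\delta e^{K(t_1-t_0)}$, which is at most $\frac12$ for small $\delta$. By continuity, $Y\le\frac12$ on all of $I\cap[t_0,T)$. So $|v|_{H^3}$ is bounded there, and $T>t_1$ by Proposition \ref{prop:local}.
\end{proof}

\section{Proof of main theorems}\label{sec:proof}

Let $v$ be as in Proposition \ref{prop:stability}, with $t_1-t_0=N$. For $\lambda\in2^\ZZ$ define
\begin{equation}\label{eq:rescale}
u(t,x)=\frac\lambda\delta\,v\Big(t_0+\frac{\lambda^2}{\delta}t,\ \lambda x\Big),\qquad0\le t\le t^*:=\frac{N\delta}{\lambda^2}.
\end{equation}
Then $u$ solves \eqref{eq:NS}, it belongs to $C^\infty([0,t^*];H^k)$ for every $k$, and $u_0\in C_c^\infty(\RR^3)$. By \eqref{eq:dilation}, passing from $v$ to $u$ multiplies each $\dot B^s_{p,q}$ norm by
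\begin{equation}\label{eq:factor}
\delta^{-1}\lambda^{-\gamma},\qquad\text{where }\gamma:=\frac3p-1-s>0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:Besov}}
For $N\ge1$ choose
\[
[t_0,t_1]=\begin{cases}[0,N]&\text{if }s>0,\\ [-N,0]&\text{if }s<0,\end{cases}
\qquad A=\jb{t_0}^{-s}.
\]
In both cases $A\ge1$, $A\jb{t_0}^s=1$ and $A\jb{t_1}^s=\jb{N}^{|s|}$. If $\delta$ is small enough in terms of $N$, Propositions \ref{prop:growth} and \ref{prop:stability} together with \eqref{eq:factor} give
\[
|u_0|_{\dot B^s_{p,1}}\le C_1\kappa,\qquad
|u(t^*)|_{\dot B^s_{p,\infty}}\ge c_1N^{|s|}\kappa,\qquad
\kappa:=\delta^{-1-\frac1p}\lambda^{-\gamma},
\]
where $c_1,C_1>0$ do not depend on $N$, $\delta$ or $\lambda$.

First fix $N$ so large that $c_1N^{|s|}\ge2^\gamma C_1\ep^{-2}$. Then, for each small $\delta$, choose $\lambda\in2^\ZZ$ with $2^{-\gamma}\ep<C_1\kappa\le\ep$. These choices give $|u_0|_{\dot B^s_{p,1}}\le\ep$ and $|u(t^*)|_{\dot B^s_{p,\infty}}\ge\ep^{-1}$. Since $\gamma>0$, we have $\lambda\to\infty$ as $\delta\to0$. Hence $t^*=N\delta\lambda^{-2}\le\ep$ once $\delta$ is small enough. \qed

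\begin{remark}\label{rem:finite}
The following is not needed for the proof, but shows that the inflated norm is finite when $s-\frac3p>-4$. By (1) of Theorem \ref{thm:Besov}, $u\otimes u$ is bounded in $W^{k,1}$ on $[0,t^*]$ for every $k$. Duhamel's formula and Bernstein's inequality from $L^1$ to $L^p$ give
\[
|\Delta_ju(t)|_{L^p}\lesssim|\Delta_ju_0|_{L^p}+C_{u,k}\,2^{j(4-\frac3p)}\min\{1,2^{-jk}\}.
\]
Taking $k$ large and summing, we get $u\in L^\infty([0,t^*];\dot B^s_{p,1})$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:growth}}
Take $A=1$, $[t_0,t_1]=[0,N]$, and $\delta$ as in Proposition \ref{prop:stability}. By \eqref{eq:def_u}, $|\nabla\times v(0)|_{L^\infty}\lesssim1$.

Near $z=0$ we have $\ou=(V,\theta)$, so $|\nabla\times\ou|\ge|\p_\rho\theta|$ there. Fix $\rho_0>0$ with $g(\rho_0^2)\ne0$. At a point of the circle $\rho=\rho_0$ where the cosine in \eqref{eq:def_theta} vanishes at time $N$,
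\[
|\p_\rho\theta(N)|=2nN\rho_0^{n+1}|g(\rho_0^2)|.
\]
Since $|\nabla(v-\ou)|_{L^\infty}\lesssim|v-\ou|_{H^3}\le1$, we obtain $|\nabla\times v(N)|_{L^\infty}\ge M|\nabla\times v(0)|_{L^\infty}$ for $N$ large. The rescaling \eqref{eq:rescale} preserves this inequality. Finally, $|v(0)|_{\dot B^s_{p,1}}$ is finite by Proposition \ref{prop:growth}, whose proof allows $s=0$. So \eqref{eq:factor} gives $|u_0|_{\dot B^s_{p,1}}\le\ep$ for $\lambda$ large. \qed

\begin{thebibliography}{FWW26}

\bibitem[BCD11]{BCD}
H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem[BP08]{BP}
J.~Bourgain and N.~Pavlovi\'c, Ill-posedness of the Navier-Stokes equations in a critical space in 3D, \emph{J. Funct. Anal.} 255 (2008), 2233--2247.

\bibitem[CCT03]{CCT}
M.~Christ, J.~Colliander and T.~Tao, Ill-posedness for nonlinear Schr\"odinger and wave equations, arXiv:math/0311048.

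\bibitem[CG10]{CG}
J.-Y.~Chemin and I.~Gallagher, Large, global solutions to the Navier-Stokes equations, slowly varying in one direction, \emph{Trans. Amer. Math. Soc.} 362 (2010), 2859--2873.

\bibitem[CX26a]{CX1}
Q.~Chen and Y.~Xie, Norm inflation for inviscid and fully dissipative Boussinesq systems in supercritical spaces, arXiv:2607.13694.

\bibitem[CX26b]{CX2}
Q.~Chen and Y.~Xie, Vortex ring expansion mechanism for strong ill-posedness of the Navier-Stokes equations, arXiv:2612.03927.

\bibitem[DM87]{DM}
R.~J.~DiPerna and A.~J.~Majda, Oscillations and concentrations in weak solutions of the incompressible fluid equations, \emph{Comm. Math. Phys.} 108 (1987), 667--689.

\bibitem[FK64]{FK}
H.~Fujita and T.~Kato, On the Navier-Stokes initial value problem. I, \emph{Arch. Rational Mech. Anal.} 16 (1964), 269--315.

\bibitem[FWW26]{FWW}
Z.~Feng, Y.~Wang and J.~Wu, Sharp Sobolev thresholds and rapid rotation for Navier-Stokes equations with fractional horizontal dissipation, arXiv:2611.24356.

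\bibitem[IKX14]{IKX}
G.~Iyer, A.~Kiselev and X.~Xu, Lower bounds on the mix norm of passive scalars advected by incompressible enstrophy-constrained flows, \emph{Nonlinearity} 27 (2014), 973--985.

\bibitem[KT01]{KT}
H.~Koch and D.~Tataru, Well-posedness for the Navier-Stokes equations, \emph{Adv. Math.} 157 (2001), 22--35.

\bibitem[Luo24]{Luo24}
X.~Luo, Illposedness of incompressible fluids in supercritical Sobolev spaces, arXiv:2404.07813.

\bibitem[Luo25]{Luo25}
X.~Luo, Sharp norm inflation for 3D Navier-Stokes equations in supercritical spaces, arXiv:2504.08288.

\bibitem[MB02]{MB}
A.~J.~Majda and A.~L.~Bertozzi, \emph{Vorticity and incompressible flow}, Cambridge Texts in Applied Mathematics 27, Cambridge University Press, 2002.

\bibitem[TX26]{TX}
G.~Tang and S.~Xiong, Positive-regularity norm inflation for the 3D hypodissipative Navier-Stokes equations, arXiv:2607.24635.

\end{thebibliography}

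\end{document}
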